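# A Complete Set of Moves for Strictly Passive Linear Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The black box functor of Baez and Fong sends a linear circuit to its external behavior. We determine when two strictly passive circuits have the same image: this happens exactly when they are related by parallel and star–mesh moves, with every intermediate circuit again strictly passive. No transformers or negative components are used. This solves Cauer's equivalence problem for transformerless networks of lossy components, and gives generators and relations for the category of their behaviors. For circuits of resistors, lossy inductors and lossy capacitors with connected interior, admittances of degree at most two suffice throughout, however large the circuits are. For ideal components the result holds after arbitrarily small losses are added. Without losses it fails, even if all identities with a bounded number of terminals are allowed as further moves.

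## 1 Introduction

When Cauer made circuit design into a mathematical subject in the 1920s, he organized it around three problems [CMP]. Which behaviors can be realized? How can a desired behavior be approximated? How are the realizations of one behavior related? This paper concerns the third, the *equivalence problem*.

Cauer and Howitt [Ho] produced equivalent circuits by linear changes of the internal variables, and Schoeffler [Sc] let these changes vary continuously. Their methods miss some equivalent circuits [Ne], and they easily produce negative components. There is a general theory when ideal transformers are available [OY, YT]. Without transformers, chains of transformations are known between particular networks, such as those in [Hu], but we know of no general result.

Baez and Fong [BF] put the problem in a new form. They built a category whose morphisms are open circuits, and a black box functor $\blacksquare$ sending each circuit to the Lagrangian relation it imposes on potentials and currents at its terminals. The equivalence problem then asks for relations generating the kernel of $\blacksquare$.

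For resistors the answer is known. The star–mesh transformation removes an interior node, replacing edges of admittances $y_1,\dots,y_n$ by edges of admittances $y_iy_j/\sum_k y_k$. Cockett, Kalra and Srinivasan [CKS] showed that this gives a confluent, terminating rewriting system over any positive division rig. Theirs is the closest earlier result. There is also a planar theory [CGV, CIM].

With inductors and capacitors, this rewriting leaves the class of physical circuits. Two unit capacitors and a unit resistor meeting at a node give an edge of admittance $s^2/(2s+1)$. Its real part is negative at every nonzero real frequency, so the edge would have to generate power. Small losses do not cure this. The labels of [BF] form a set closed under multiplication, and so include such edges. The complete calculi for linear and Lagrangian relations [BSZ, CK], applied to circuits in [BCR, BS], also pass through diagrams that are not passive circuits. We ask whether such detours can be avoided.

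Let $\mathbb D$ be the closed right half-plane together with $\infty$. Let $H$ be the ring of real rational functions with no pole in $\mathbb D$, with the supremum norm on $\mathbb D$. Call $y\in H$ **strictly passive** if $\operatorname{Re}y>0$ on $\mathbb D$. Write $\mathcal P$ for the set of these functions, and $\mathcal P_d$ for those of degree at most $d$. Thus $\mathcal P_0$ consists of the resistors. The rest of $\mathcal P_1$ consists of the inductors and capacitors having some series resistance and some leakage.

We use two kinds of move, each in either direction.

- A **parallel move** deletes a loop, or replaces two edges having the same ends by one edge labelled with the sum of their admittances.
- A **star–mesh move** of valence $n\ge0$ deletes an interior node whose edges, labelled $y_1,\dots,y_n$, go to distinct other nodes. For each pair of these nodes we choose at most one edge joining them, with label $y_{ij}$ (zero if none is chosen), and replace it by an edge labelled
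$$y_{ij}+\frac{y_iy_j}{y_1+\dots+y_n}.$$

Valence two includes the series law. A move is **passive** if all its labels, before and after, lie in $\mathcal P$. It is **small** if they lie in $\mathcal P_2$ and, in the case of a star–mesh move, either $n\le7$ or only resistors are involved. We write $\Gamma\approx\Gamma'$ for circuits related by finitely many passive moves, and $\Gamma\sim\Gamma'$ for circuits related by finitely many small moves.

**Theorem 1.1.** *Let $\Gamma,\Gamma'$ be open circuits with labels in $\mathcal P$. Then $\blacksquare(\Gamma)=\blacksquare(\Gamma')$ if and only if $\Gamma\approx\Gamma'$.*

So the two moves present the hypergraph category of behaviors of strictly passive circuits, and every semantics respecting them factors through the black box.

Our second theorem shows that a fixed degree is enough. Call a circuit **internally connected** if its interior nodes span a nonempty connected subgraph adjacent to every terminal.

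**Theorem 1.2.** *Let $\Gamma,\Gamma'$ be internally connected open circuits with labels in $\mathcal P_1$. Then $\blacksquare(\Gamma)=\blacksquare(\Gamma')$ if and only if $\Gamma\sim\Gamma'$.*

Degree two cannot be lowered, and internal connectedness cannot be dropped (Proposition 10.1).

Finally we treat ideal components. For $0<\delta<1$ put
$$\sigma=\frac{s+\delta}{1+\delta s}.$$
Given a circuit $\Gamma$ of ideal resistors, inductors and capacitors, form $\Gamma_\delta$ by substituting $\sigma$ for $s$ and attaching the buffer $\Sigma_{1/\delta}$ of Section 2.2 to the terminals. This adds series resistances and leakages of order $\delta$.

**Theorem 1.3.** *(i) For each $\delta\in(0,1)$, two ideal circuits on the same terminals have the same behavior if and only if $\Gamma_\delta\sim\Gamma'_\delta$.*

*(ii) Fix $k\ge2$. Allow all positive real labels, all star–mesh moves among them, and all replacements of a subcircuit with at most $k$ terminals by one of the same behavior. There remain two circuits of ideal inductors and capacitors that have the same behavior and are not related.*

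Since we cannot simply remove nodes, we deform one circuit into the other. We split off a weakly coupled copy of the first circuit, exchange it for a copy of the second, and gradually transfer the whole behavior. We must also create and destroy internal modes that the terminals cannot see. The proof uses compactness and gives no bound on the number of moves.

### 1.1 Plan of the paper

The three parts take up three questions.

I. What does a circuit contain besides its behavior?

II. Which continuous deformations can be carried out by moves?

III. Why do these connect all circuits of one behavior?

Part I associates a symmetric pencil to a circuit. Part II shows that moves realize small changes of variables in this pencil. Part III deals with hidden modes and proves the theorems.

# Part I. Circuits and Their States

We first recall how a quadratic form records the behavior of a circuit. We then refine this form so that it remembers the internal state.

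## 2 Circuits

### 2.1 Power functionals

A **circuit** is a finite graph with unoriented edges labelled by admittances $y_e$, together with a set $X$ of nodes called **terminals**. The other nodes are **interior**. We identify circuits that are isomorphic by a map fixing the terminals, and write $a\Gamma$ for $\Gamma$ with its labels multiplied by $a>0$.

Given potentials $\phi$ at the nodes, let $d_e$ be the potential difference across $e$. Omitting the factor $\frac12$ used in [BF], the **extended power functional** is
$$P(\phi)=\sum_e y_ed_e^2 .$$
Any quadratic form unchanged by adding a constant to all potentials is uniquely $\sum_{i<j}y_{ij}(\phi_i-\phi_j)^2$. We call the $y_{ij}$ its labels, and identify the form with the corresponding **mesh** of edges. A mesh is **complete** if all its labels are strictly passive.

We write $\operatorname{stat}_u$ for the value of a quadratic form at its unique stationary point in the variables $u$. This is a Schur complement, so it can be computed in stages. The **power functional** $Q$ is the stationary value of $P$ in the interior potentials, ignoring components with no terminal. Both moves preserve $Q$.

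For a strictly passive circuit the interior block of $P$ has positive definite real part on $\mathbb D$, so the labels of $Q$ lie in $H$. Setting $s=1$ shows that the label $ij$ of $Q$ is nonzero exactly when some path joins $i$ to $j$ without meeting other terminals.

An open circuit also has input and output maps, whose images make up $X$. By [BF, Thm. 1.1], its black box is obtained from the graph of $dQ$ by copying potentials and splitting currents along these maps. The allowed potentials determine which inputs and outputs share a terminal, and summing the currents at each terminal recovers $dQ$. So having the same black box means having the same terminals and the same $Q$. We work with $Q$ from now on.

Two facts will be used constantly. First, $\mathcal P$ is open in $H$ and closed under sums and reciprocals. Hence an edge can **shed** a small parallel conductance or a small series resistance without changing its degree. Second, two circuits of resistors with the same $Q$ are related by small moves, since we can eliminate all their interior nodes.

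### 2.2 Buffers

Let $Z$ be a finite set, $Z'$ a copy of it, and $\lambda>1$. The **buffer** $\Sigma_\lambda$ is the mesh on $Z\sqcup Z'$ with conductance $\lambda$ between each node and its copy, and $1/\lambda$ between all other pairs. Its matrix has an invertible off-diagonal block. Therefore the partial Legendre transforms
$$f=\operatorname{stat}_{z'}(\Sigma_\lambda+f'),\qquad f'=\operatorname{stat}_z(f-\Sigma_\lambda)\tag{1}$$
between forms $f(z,w)$ and $f'(z',w)$ are mutually inverse whenever either is defined.

**Lemma 2.1.** *Let $R$ be a complete resistive mesh on $Z\sqcup W$. For large $\lambda$ there is a complete resistive mesh $R'$ on $Z'\sqcup W$ such that eliminating $Z'$ from $\Sigma_\lambda\cup R'$ gives $R$. The same $\lambda$ works for nearby meshes, and $R'$ depends continuously on $R$.*

*Proof.* Define $R'$ by the second formula in (1). The stationary point is $z=z'+O(1/\lambda)$, so $R'\to R$ as $\lambda\to\infty$. Thus the labels of $R'$ are eventually positive. ∎

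## 3 Systems

### 3.1 Symmetric pencils

A **system** on $X$ is a finite-dimensional real vector space $V$ with a quadratic form
$$S(x,\xi)=F(x)+2J(Bx,\xi)+J((s+A)\xi,\xi),\qquad x\in\mathbb R^X,\ \xi\in V.$$
Here $F,J,A,B$ are real, $J$ is symmetric and nondegenerate, and $A$ is self-adjoint for $J$. We require that the eigenvalues of $A$ have positive real part, and that $S$ be unchanged by adding a multiple of $\mathbf 1=(1,\dots,1)$ to $x$.

The **response** of $S$ is $\operatorname{stat}_\xi S$. Two systems are **congruent** if they differ by a real linear isomorphism of their spaces $V$. A system is **idle** if it does not depend on $x$, and **minimal** if the vectors $A^kBx$ span $V$.

Given $\alpha$ with $\operatorname{Re}\alpha>0$, let $\mathbb K=\mathbb R(\alpha)$, which is $\mathbb R$ or $\mathbb C$. When taking real parts of forms we treat $s$ as real. An **extension** of $S$ is either its direct sum with an idle system, or a system
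$$S(x,\xi)+2\operatorname{Re}\big((s+\alpha)ef+\ell(x,\xi)f\big)+\chi(f)\tag{2}$$
with new variables $e,f\in\mathbb K$. Here $\ell$ is a real-linear map to $\mathbb K$ with $\ell(\mathbf1,0)=0$, and $\chi$ is a real quadratic form. Stationarity in $e$ forces $f=0$, so extensions preserve the response.

The next lemma is standard realization theory; for (ii) see [YT].

**Lemma 3.1.** *(i) Every system is congruent to an iterated extension of a minimal one. (ii) Minimal systems with the same response are congruent. (iii) Systems with the same response have congruent iterated extensions.*

*Proof.* (i) If $S$ is not minimal, choose a minimal nonzero $A$-invariant subspace $E$ orthogonal to all the vectors $A^kBx$. Since $E\cap E^\perp$ is invariant, $E$ is nondegenerate or isotropic. In the first case it is an idle summand.

In the second case choose an isotropic subspace $E^*$ dually paired with $E$, and write $V=E\oplus E^*\oplus(E\oplus E^*)^\perp$. Identify $E$ with $\mathbb K$ so that $A$ acts as $\alpha$, and $E^*$ with $\mathbb K$ so that $J(e,f)=\operatorname{Re}(ef)$. Then $e$ occurs in $S$ only through $2\operatorname{Re}((s+\alpha)ef)$, so $S$ has the form (2). Induct on $\dim V$.

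(ii) Expansion at $s=\infty$ shows that the response determines $F$ and all $J(A^kBx,Bx')$. So $A^kBx\mapsto A'^kB'x$ defines an isometry intertwining $(A,B)$ and $(A',B')$.

(iii) By (i) and (ii), both systems arise from one minimal system by adding terms. Add both lists of terms, in separate variables. ∎

### 3.2 The system of a circuit

Consider a circuit with labels in $\mathcal P_1$, each of whose components contains a terminal. An **element** is an edge $p$ with nonconstant label. Write
$$y_p=g_p-\frac{\varepsilon_p\beta_p^2}{s+\mu_p},\qquad g_p,\beta_p,\mu_p>0,\quad\varepsilon_p=\pm1,$$
and introduce one variable $\xi_p$ for each element:
$$\widehat P(\phi,\xi)=\sum_ey_e(\infty)d_e^2+\sum_p\big(2\beta_pd_p\xi_p+\varepsilon_p(s+\mu_p)\xi_p^2\big).$$
Then $\operatorname{stat}_\xi\widehat P=P$. The **system of the circuit** is the stationary value of $\widehat P$ in the interior potentials.

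It has $J=\sum\varepsilon_p\xi_p^2$ and response $Q$. The eigenvalue condition holds because $\det(s+A)$ is a constant multiple of $\prod(s+\mu_p)$ times the determinant of the interior block of $P$. Replacing a subcircuit by one with a congruent system changes the whole system by a congruence.

Let $h$ be a real polynomial of degree one or two with roots in the open left half-plane. For small $\delta$, the map $s\mapsto\sigma$ keeps these roots there. So, according to the degree, there are $L,C>0$ such that
$$w=L\sigma\quad\text{or}\quad w=L\sigma+\frac1{C\sigma}\tag{3}$$
makes $1+w$ a function of degree $\deg h$ with numerator $h$. We use this in a constant-resistance network of the kind studied by Zobel [Zo].

**Lemma 3.2.** *For each $\alpha$, a resistor with conductance $g$ and voltage $d$ is related by small moves to a circuit with labels in $\mathcal P_1$ whose system is congruent to*
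$$gd^2+2\operatorname{Re}\big((s+\alpha)ef+df\big).$$

*Proof.* Let $h$ be the minimal polynomial of $-\alpha$, and take $w$ as in (3). Split $g$ into parallel edges $g/(1+w)$ and $gw/(1+w)$. Small series and parallel moves turn each into a resistor and $\deg h$ elements.

The two branches have minimal systems, since their admittances have degree $\deg h$. For some nonzero $\kappa\in\mathbb K$, these admittances are constants plus $\mp\operatorname{Re}(\kappa/(s+\alpha))$. By Lemma 3.1(ii), the total system is congruent to
$$gd^2+\operatorname{Re}\kappa\big((s+\alpha)(\xi_1^2-\xi_2^2)+2d(\xi_1-\xi_2)\big),\qquad\xi_1,\xi_2\in\mathbb K.$$
Put $e=(\xi_1+\xi_2)/2$ and $f=\kappa(\xi_1-\xi_2)$. ∎

We call this circuit a **Zobel pair** for $\alpha$.

## 4 Standard circuits

Until Section 10 we assume that $X$ is nonempty. A circuit is **standard** if it consists of $m\ge0$ elements, whose $2m$ ends are distinct and are exactly the interior nodes, together with a complete resistive mesh on all the nodes.

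We will use the theorem of Bott and Duffin [BD]: every nonzero rational positive real function is the admittance of a finite series–parallel network of ideal resistors, inductors and capacitors.

**Lemma 4.1.** *An internally connected circuit with labels in $\mathcal P$ is related by passive moves to a standard one. If its labels lie in $\mathcal P_1$, small moves suffice. If moreover no element joins two terminals, the system can be kept the same up to congruence.*

*Proof.* To **pad** an edge, shed series resistors at both ends, then a parallel resistor, then series resistors at both ends again. Padding an element preserves its system up to congruence, by Lemma 3.1(ii).

Pad every nonconstant edge having an interior end. The interior nodes that now meet only resistors span a connected subgraph adjacent to all other nodes. Eliminating them gives a complete resistive mesh. This proves the last assertion.

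If some nonconstant edges join two terminals, stop the elimination when one node $u$ is left to eliminate. For each such edge $ij$, with label $y$, shed conductances $g,g'$ from $ui,uj$. Replace the resulting triangle by the star with labels
$$y+g+yg/g',\qquad y+g'+yg'/g,\qquad g+g'+gg'/y .$$
These are strictly passive and have the degree of $y$. The circuit is still internally connected, and no nonconstant edge joins two terminals. Starting again proves the second assertion.

For general labels, first remove the nonconstant edges between terminals in this way. Any $y\in\mathcal P$ has positive real part on a neighborhood of $\mathbb D$, so for small $\delta$ it equals $\tilde y(\sigma)$ with $\tilde y$ positive real. This is the classical device of predistortion. Realize $\tilde y$ by the Bott–Duffin theorem and substitute $\sigma$. This expands the edge into labels in $\mathcal P_1$ by passive series and parallel moves, and the circuit stays internally connected. ∎

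In a standard circuit let $x$ be the terminal potentials, $c_p$ the potential at one end of the element $p$, and $d_p$ its voltage. Completing the square in $c$ gives
$$P=G(x,d)+D\big(c-\kappa(x,d)\big)+\sum_p(y_p-g_p)d_p^2.\tag{4}$$
Here $G$ is real and positive definite in $d$, the form $D$ is real and positive definite, and $\kappa$ is linear with $\kappa(\mathbf1,0)=\mathbf1$. The **port form** is $\Pi(x,d)=\operatorname{stat}_cP$.

**Lemma 4.2.** *For fixed elements, $(G,D,\kappa)$ and $(S,D,\kappa)$ are each smooth local coordinates on the set of standard circuits, depending continuously on the elements. In particular, every system near $S$ with the same $J$ belongs to a nearby standard circuit.*

*Proof.* As the conductances vary, $P|_{s=\infty}$ ranges over an open set of real translation-invariant forms. This gives the first set of coordinates. For the second, note that
$$S=\operatorname{stat}_d\Big(G+2\sum\beta_pd_p\xi_p\Big)+\sum\varepsilon_p(s+\mu_p)\xi_p^2,$$
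and that this partial Legendre transform is smoothly invertible. ∎

# Part II. Deforming Circuits

The aim of this part is Proposition 7.1, which realizes small congruences by moves. We start with changes of the node potentials. These let us handle circuits with two elements, and two elements at a time are enough to generate every small congruence.

## 5 Howitt transformations

A **Howitt transformation** is a real linear automorphism of the space of potentials that fixes $\mathbf1$ and does not alter terminal potentials. Let $U$ be the real span of $1$ and two functions in $\mathcal P_1$. All its members have degree at most two.

**Lemma 5.1.** *Let $P$ be a complete mesh with labels in $U$, some of whose nodes are interior. Then $P\sim P\circ T$ for every Howitt transformation $T$ near the identity. The required nearness is uniform under small changes of $P$ and $U$.*

*Proof.* For $v$ interior and $w\ne v$, consider the substitution $\phi_v\mapsto(1-t)\phi_v+t\phi_w$. The derivatives of these families at $t=0$ form a basis of the Lie algebra of Howitt transformations. So $T$ is a product of one such substitution for each pair $(v,w)$, with each $t$ small. Inversion changes the sign of $t$, so it suffices to treat one factor with $t>0$.

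Shed a parallel conductance $k$ from $vw$. Then split each remaining edge $vu$, with label $y_u$, into a large conductance $g$ from $v$ to a new node $m_u$ and an edge $gy_u/(g-y_u)$ from $m_u$ to $u$. Now $v$ meets only resistors. Writing nodes for their potentials, the substitution turns the form of these resistors into
$$k(1-t)^2(v-w)^2+g\sum_u\big((1-t)(v-m_u)^2+t(w-m_u)^2-t(1-t)(v-w)^2\big).$$
For small $t>0$ this is again a circuit of resistors. It has the same stationary value in $v$, so small moves effect the replacement.

Now eliminate each $m_u$. For $u\neq w$ this is a move of valence three, producing the labels
$$(1-t)y_u,\qquad ty_u,\qquad t(1-t)(g-y_u)$$
on $vu$, $wu$ and $vw$. For $u=w$, a parallel move and a series move produce the sum of the first and third labels. All these lie in $U\cap\mathcal P$. The elimination commutes with the substitution, so merging parallel edges gives $P\circ T$. The same $k$, $g$ and bound on $t$ work for nearby labels. ∎

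**Lemma 5.2.** *Each standard circuit has a neighborhood in which the following holds. Suppose the port forms of $\Gamma,\Gamma'$ satisfy $\Pi'(x,d)=\Pi(x,Td)$, where $T$ is near the identity and involves only voltages of elements with labels in $U$. Then $\Gamma\sim\Gamma'$.*

*Proof.* Take the subcircuit consisting of all the resistors and the elements involved in $T$, and regard only the ends of those elements as interior. Apply Lemma 5.1 with $(c,d)\mapsto(c,Td)$. The whole circuit now has port form $\Pi'$. By (4), after splitting parallel edges it is a standard circuit with the same elements and the same $G$ as $\Gamma'$.

It remains to match $(D,\kappa)$ with $(D',\kappa')$. Write $D'=D\circ L$ with $L$ near the identity. The required substitution is $c\mapsto\kappa+L(c-\kappa')$. It is a product of Howitt transformations near the identity, each altering just one $c_p$. Realize each factor by Lemma 5.1, applied to the resistors and the single element $p$. ∎

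## 6 Copies of a circuit

### 6.1 Weak copies

Let $\Gamma,\Gamma'$ be standard circuits on $X$. Apply Lemma 2.1 to both with $Z=X$ and the same $\lambda$. Then shed from both the same complete resistive mesh $K$ on $X'$. This leaves standard circuits $\Theta,\Theta'$ with terminals $X'$.

Write $\langle\Theta_1,\dots,\Theta_r\rangle$ for the result of eliminating $X'$ from $\Sigma_\lambda\cup K\cup\Theta_1\cup\dots\cup\Theta_r$, where the $\Theta_j$ have disjoint interiors. This elimination involves only resistors, so we may undo it whenever convenient. We have $\Gamma=\langle\Theta\rangle$ and $\Gamma'=\langle\Theta'\rangle$. By (1), if $\Gamma,\Gamma'$ have equal power functionals or congruent systems, then so do $\Theta,\Theta'$.

Let $a>0$ and $0\le\theta\le1$, and let $\rho(x)$ be a weighted average of the potentials $x$ on $X'$. The **copy** $\Theta[a,\theta,\rho]$ is defined by the form
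$$a\,P_\Theta\big(\theta x+(1-\theta)\rho(x)\mathbf1,\ u\big),$$
where $u$ denotes the interior potentials. For $\theta=1$ it is $a\Theta$. For $\theta=0$, and $\rho=\rho_0$ the potential of one fixed node, it is a standard one-terminal circuit hanging from that node.

The labels between interior nodes and $X'$ are nonnegative constants, not all zero at any interior node. The labels within $X'$ are constants of size $O(a)$, possibly negative. Fix $b\le\frac12$ so small that they become positive when merged with $K$ whenever $a\le b$, for both $\Theta$ and $\Theta'$.

Our brackets will contain at most one copy with $\theta<1$, and it will have $a\le b$. They are then standard circuits, depending continuously on the parameters. A term of weight zero is to be omitted.

Put $\gamma=\theta\sqrt a$. By translation invariance, the port form, system and power functional of the copy are
$$\Pi_\Theta(\gamma x,\sqrt a\,d),\qquad S_\Theta(\gamma x,\xi),\qquad\gamma^2Q_\Theta.\tag{5}$$
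Copies are useful because, for any quadratic form $f$, the sum
$$f(\gamma_1x,v_1)+f(\gamma_2x,v_2)\tag{6}$$
is unchanged when $(\gamma_1,\gamma_2)$ and $(v_1,v_2)$ are rotated through the same angle.

### 6.2 Circuits with two elements

**Lemma 6.1.** *In a standard circuit with one terminal and at most two elements, merge parallel edges and eliminate the interior nodes, taking the ends of one element first. Each step is a small move.*

*Proof.* Each label that occurs is, up to sign, a ratio of minors of the original matrix. These minors are affine in each of the element labels $y_1,y_2$. So every label has degree at most two.

During the first two eliminations, each label is a linear fractional function of $y_1$, plus $y_2$ on the second element. This function is positive whenever $y_1$ is a positive number, so its coefficients can be taken nonnegative. Its numerator and denominator then have arguments between $0$ and $\arg y_1$. Hence it is strictly passive.

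At most three nodes are now left. The remaining steps only form series and parallel combinations and delete a dangling edge. ∎

**Proposition 6.2.** *Let $\Gamma,\Gamma'$ be standard circuits with at most four terminals and one or two elements each. If they have the same power functional, then $\Gamma\sim\Gamma'$.*

*Proof.* Let $Q$ be the common power functional of $\Theta,\Theta'$, and let $\bar\rho$ be the uniform average.

*Exchanging a weak copy.* Eliminate the interior nodes of $K\cup\Theta[b,\theta,\bar\rho]$ in the order of Lemma 6.1. The valences are at most seven, and the degrees are at most two as before. We check strict passivity.

At $\theta=0$, the labels between interior nodes are those arising in Lemma 6.1 for $\Theta[b,0,\rho_0]$. The labels from an interior node to the terminals are $1/|X|$ times the corresponding label there. Apart from the factor $b$, all these depend only on $\theta$, continuously in $H$. So they are strictly passive for $\theta\le\theta_0$, for some $\theta_0>0$. The labels between terminals differ from those of $K$ by $O(b)$ in $H$, so they are strictly passive after decreasing $b$.

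The same holds for $\Theta'$, and both eliminations end at the mesh $K+b\theta^2Q$. Thus
$$K\cup\Theta[b,\theta,\bar\rho]\ \sim\ K\cup\Theta'[b,\theta,\bar\rho].\tag{7}$$
Fix $\theta\le\theta_0$ so that $\eta=b\theta^2$ is the reciprocal of an integer.

*Splitting off a weak copy.* We claim that for $a\ge\eta$ and $a'\ge0$,
$$\langle a\Theta,\ a'\Theta'\rangle\sim\langle(a-\eta)\Theta,\ \Theta[b,\theta,\bar\rho],\ a'\Theta'\rangle.\tag{8}$$
If $a>\eta$, first create $\Theta[b,0,\rho_0]$ by Lemma 6.1. Move $\rho_0$ to $\bar\rho$. Then follow the pair $(a-bt^2)\Theta$, $\Theta[b,t,\bar\rho]$ for $0\le t\le\theta$. If $a=\eta$, follow instead the single copy $\Theta[\eta/t^2,t,\bar\rho]$ as $t$ decreases from $1$ to $\theta$.

Along these paths the sum of the numbers $\gamma^2$ is constant. By (5) and (6), the port forms differ by a continuous family of linear substitutions in the voltages of the copies of $\Theta$. The labels of those elements lie in one space $U$. Lemma 5.2 and compactness of the path give (8).

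The same claim holds with $\Theta,\Theta'$ interchanged. Together with (7), this gives
$$\langle a\Theta,a'\Theta'\rangle\sim\langle(a-\eta)\Theta,(a'+\eta)\Theta'\rangle.$$
After $1/\eta$ steps we have passed from $\langle\Theta\rangle$ to $\langle\Theta'\rangle$. ∎

## 7 Changing the state variables

**Proposition 7.1.** *Each standard circuit has a neighborhood in which $\Gamma\sim\Gamma'$ whenever $S_{\Gamma'}(x,\xi)=S_\Gamma(x,T\xi)$ with $T$ near the identity. Hence the ends of a path of standard circuits are related by small moves if the systems along it are congruent by a continuous family of maps.*

*Proof.* Nearby elements have the same signs $\varepsilon_p$, so $T$ preserves $J$. It is therefore a product of small ordinary or hyperbolic rotations, one in each coordinate plane $(\xi_p,\xi_q)$. We show how to perform one such rotation while making any small change in the labels of $p$ and $q$. The same argument changes the label of a single element.

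Apply Lemma 2.1 with $Z$ the set of ends of $p$ and $q$. The buffer and these two elements form a standard subcircuit $M$ with the four terminals $Z'$. By Lemma 4.2, some nearby standard circuit $M'$ has the new labels and has the rotated system of $M$. The power functionals agree, so $M\sim M'$ by Proposition 6.2.

Substitute $M'$ for $M$ and eliminate $Z'$. The result is standard, with the required labels and the rotated system. It depends continuously on the data, and equals the original circuit if nothing is changed.

A bounded number of these steps takes $\Gamma$ to a nearby circuit with the same elements and system as $\Gamma'$. By Lemma 4.2 it has the same port form, and Lemma 5.2 applies. The last assertion follows by compactness. ∎

# Part III. Completeness

Circuits with the same behavior can have systems of different dimensions. We first show that everything hanging from a single node can be removed. This lets us realize arbitrary congruences, and then arbitrary extensions.

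## 8 Dangling circuits

In this section circuits have one terminal, so their systems are idle. Call such a circuit **removable** if small moves relate it to the bare terminal.

The mesh $K$ is now empty. The bracket $\langle E_1,\dots,E_r\rangle$ is formed by hanging the $E_j$ from a node joined to the terminal by a resistor, and then eliminating that node. Its system is the direct sum of their systems, and removable entries may be dropped. Every standard circuit is a bracket $\langle\Delta\rangle$, where $\Delta$ has the same system.

**Lemma 8.1.** *Every idle system is congruent to the system of a removable standard circuit.*

*Proof.* We use the canonical form of a real symmetric pencil with invertible leading coefficient [LR]. Such a pencil is a direct sum of pencils for which $A$ is a single real Jordan block. For a given eigenvalue $\alpha$ and size $k$, there is one congruence class if $\alpha$ is not real, and there are at most two if it is real. Using brackets, we need only realize single blocks.

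The size $k$ is the order of the pole of the inverse matrix $S^{-1}$ at $-\alpha$. For real $\alpha$ the leading coefficient there is $\pm vv^{\mathsf T}$, and its sign is a congruence invariant. So we must realize both signs.

First join the terminal to one interior node by one or two parallel elements, with total admittance $y$. This circuit is removable, and block inversion shows that $1/y$ is a constant plus $\ell S^{-1}\ell^{\mathsf T}$ for some row vector $\ell$.

- Taking $y=(s+\alpha)/(s+\mu)$, with $\mu$ on either side of a real $\alpha$, gives $k=1$ with both signs.
- Taking $y=1+w$ as in (3), with $h$ an irreducible quadratic, gives $k=1$ for nonreal $\alpha$.
- Taking $y=1+w$ with $h=(s+\alpha)^2$ gives $k=2$ with negative sign. Indeed, $1/y$ is a positive multiple of $(s+\delta)(1+\delta s)/(s+\alpha)^2$, and $\delta<\alpha<1/\delta$.

Now suppose a removable circuit realizes a block $S$ of size $k$. Make it standard by Lemma 4.1, or take a dangling resistor if $k=0$. Replace one resistor by a Zobel pair for $\alpha$. The circuit is still removable, and its system is
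$$S(\xi)+2\operatorname{Re}((s+\alpha)ef)+2\ell(\xi)\operatorname{Re}f-r(\operatorname{Re}f)^2 .$$
Here $r>0$, and $\ell(\xi)$ is the voltage across the original resistor at the stationary potentials. The diagonal entry of the new inverse matrix belonging to $\operatorname{Re}e$ is
$$\big(r+\ell S^{-1}\ell^{\mathsf T}\big)\Big(\operatorname{Re}\frac1{s+\alpha}\Big)^2.\tag{9}$$
For $k=0$ this gives size two, with positive sign in the real case.

For $k\ge1$, note that the stationary potentials determine $\xi$: if they vanish, stationarity at an end of $p$ gives $\beta_p\xi_p=0$. So the functionals $\ell$ of the various resistors span $V^*$. The leading coefficient of $S^{-1}$ at $-\alpha$ has rank one, so we can choose a resistor for which $\ell S^{-1}\ell^{\mathsf T}$ has a pole of order $k$. Then (9) has a pole of order $k+2$. By dimension, the new system is a single block of that size, with the same sign in the real case.

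Induction and Lemma 4.1 finish the proof. ∎

**Lemma 8.2.** *Let $\Delta,E_1,\dots,E_r$ be standard, with $\bigoplus S_{E_j}=S_\Delta\circ T$. Suppose $\Delta',E_j',T'$ are sufficiently close to these and satisfy $\bigoplus S_{E'_j}=S_{\Delta'}\circ T'$. Then*
$$\langle\Delta',E_1,\dots,E_r\rangle\sim\langle\Delta,E_1',\dots,E_r'\rangle.$$

*Proof.* Join $T$ to $T'$ by a short path $T_t$ of isometries for the forms $J$, with $0\le t\le\pi/2$. Consider the systems
$$S_{\Delta'}(\xi\cos t+T_t\zeta\sin t)+S_\Delta(-\xi\sin t+T_t\zeta\cos t).$$
They run from the system of the first bracket to that of the second. All have the same $J$, and all are close to $S_\Delta(\xi)+S_\Delta(T\zeta)$, since two equal forms would have a rotation-invariant sum.

Lift them by Lemma 4.2 to a path of standard circuits near $\langle\Delta,E_1,\dots,E_r\rangle$. Proposition 7.1 relates the ends of this path to each other and to the two brackets. ∎

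**Proposition 8.3.** *Every standard circuit with one terminal is removable.*

*Proof.* Call a standard circuit with $m$ elements **tame** if its operator $A$ has at least $m-1$ distinct complex eigenvalues. Fix the elements, so that the conductances range over an open orthant.

*The tame circuits form a dense connected open set.* This is clear for $m\le2$, so let $m\geq 3$. The complex $J$-self-adjoint matrices with at most $m-2$ distinct eigenvalues form a closed algebraic cone. Choose distinct points $(u_j,v_j)\in\mathbb R^2$ such that no two pairs have parallel differences. The plane spanned by $\operatorname{diag}(u_j)$ and $\operatorname{diag}(v_j)$ meets the cone only at zero. So the cone has codimension at least two, as does its real locus.

By Lemma 4.2 the map from conductances to $A$ is a submersion. Thus the circuits that are not tame form a closed semialgebraic set of codimension at least two, and the claim follows.

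*Tame circuits are removable.* If $\Delta$ is tame, the real primary decomposition of $A$ splits its system into orthogonal summands of dimension at most two. Realize these by standard circuits $E_j$, using Lemma 8.1.

For $\Delta'$ near $\Delta$, the spectral subspaces belonging to the corresponding groups of eigenvalues give a nearby orthogonal splitting. An isometry near the identity carries it to the original splitting. So Lemma 4.2 realizes its summands by circuits $E'_j$ near $E_j$, with $T'$ near $T$ as in Lemma 8.2. All the $E_j$ and $E'_j$ are removable by Lemma 6.1. Hence $\langle\Delta'\rangle\sim\langle\Delta\rangle$.

By connectedness, $\langle\Delta\rangle$ has the same class for all tame $\Delta$ with these elements. One such $\Delta$ is removable: take a bracket of $m$ standard circuits with one element each, using Lemma 4.2 to make their eigenvalues distinct. So every such $\langle\Delta\rangle$ is removable. Since $\lambda$ was arbitrary, every tame circuit is removable.

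*The general case.* Given $\Delta$, take a removable $E$ with congruent system. Choose a tame $\Delta'$ near $\Delta$, and by Lemma 4.2 a circuit $E'$ near $E$ related to $\Delta'$ by the same congruence. Then $E'$ is tame too, and Lemma 8.2 gives
$$\langle\Delta\rangle\sim\langle\Delta,E'\rangle\sim\langle\Delta',E\rangle .$$
The last circuit is removable. ∎

## 9 Congruences and extensions

We return to an arbitrary nonempty set of terminals.

**Proposition 9.1.** *Standard circuits with congruent systems are related by small moves.*

*Proof.* Use the notation of Section 6.1. By Proposition 8.3,
$$\langle\Theta\rangle\sim\langle\Theta,\Theta'[b,0,\rho_0]\rangle .$$
Follow $\langle(1-bt^2)\Theta,\Theta'[b,t,\rho_0]\rangle$ for $0\le t\le1$. Next follow $\langle(1-a)\Theta,a\Theta'\rangle$ for $b\le a\le1-b$. Finally reverse the first path, with the roles of $\Theta,\Theta'$ exchanged.

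The systems of $\Theta$ and $\Theta'$ are congruent, and $\gamma_1^2+\gamma_2^2=1$ throughout. By (5) and (6), the systems along the path are congruent by a continuous family of maps. So Proposition 7.1 takes us to $\langle\Theta[b,0,\rho_0],\Theta'\rangle$. Remove the dangling copy. ∎

By Lemma 4.1, the same holds for internally connected circuits with labels in $\mathcal P_1$ and no element joining two terminals.

**Proposition 9.2.** *If $\Gamma$ is standard, every extension of its system is congruent to the system of a standard circuit $\Gamma'\sim\Gamma$.*

*Proof.* Apply Lemma 2.1 with $Z$ the set $N$ of all nodes of $\Gamma$. This writes $\Gamma$ as its elements, a buffer, and a complete resistive mesh $R$ on $N'$. For a circuit $M$ with terminals $N'$, let $\Gamma\{M\}$ be the result of putting $M$ in place of $R$. All circuits $\Gamma\{M\}$ below are internally connected, with no element joining terminals. So it suffices to find $\Gamma\{M\}\sim\Gamma$ with the desired system.

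To add an idle summand, hang a circuit given by Lemma 8.1 from a node of $N'$. It remains to treat (2).

*Constructing $M$.* Let $\psi$ denote the potentials on $N'$. Take any real-linear $\tilde\ell(\psi)\in\mathbb K$ with $\tilde\ell(\mathbf1)=0$, and any real quadratic form $\tilde\chi$. We claim that some standard $M$ has system congruent to
$$R(\psi)+2\operatorname{Re}\big((s+\alpha)ef+\tilde\ell(\psi)f\big)+\tilde\chi(f).$$
When $\tilde\ell$ and $\tilde\chi$ vanish, this is the idle case applied to $R$. Lemma 4.2 gives all small $\tilde\ell,\tilde\chi$. The congruence $(e,f)\mapsto(e/\tau,\tau f)$ reduces the general case to this one.

Let $\psi(x,\xi)$ be the stationary potentials on $N'$ in $\Gamma\{R\}$. The system of $\Gamma\{M\}$ is then (2), with
$$\ell=\tilde\ell\circ\psi,\qquad\chi=\tilde\chi-\chi_0,$$
where $\chi_0$ depends on $\tilde\ell$ but not on $\tilde\chi$.

The map $(x,\xi)\mapsto\psi$ is injective. Indeed, if $\psi=0$, stationarity on $N'$ and invertibility of the off-diagonal block of the buffer force all potentials on $N$ to vanish. Stationarity at the ends of the elements then gives $\xi=0$. Also $\psi(\mathbf1,0)=\mathbf1$. So we can obtain any prescribed $\ell$ and $\chi$.

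*Reaching $\Gamma\{M\}$ by moves.* Choose a spanning tree of $N'$, with voltages $d_i$, and write $\tilde\ell=\sum\nu_id_i$ with $\nu_i\in\mathbb K$. Replace the resistors along this tree by Zobel pairs for $\alpha$, obtaining $M^z\sim M$ and $R^z\sim R$. The system of $M^z$ is congruent to
$$R+2\operatorname{Re}\Big((s+\alpha)\big(ef+\sum e_if_i\big)+\sum d_i(f_i+\nu_if)\Big)+\tilde\chi(f).$$
Substitute $f_i\mapsto f_i-\nu_if$ and $e\mapsto e+\sum\nu_ie_i$. This preserves $ef+\sum e_if_i$ and removes the coupling of $f$ to the $d_i$. The result is the system of $R^z$ plus an idle system in $e,f$.

Realize this idle system by a removable circuit $E$ hanging from a node of $N'$. By Proposition 9.1,
$$\Gamma\{M\}\sim\Gamma\{M^z\}\sim\Gamma\{R^z\cup E\}\sim\Gamma\{R\}\sim\Gamma.\qquad∎$$

## 10 The main theorems

A **piece** of a circuit is a connected component of its interior, together with all edges meeting that component. The power functional is the sum of those of the pieces and of the edges between terminals.

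### 10.1 Strictly passive circuits

Moves preserve behavior, so only the converse implications need proof.

*Proof of Theorem 1.2.* Suppose first that there is a terminal. Make both circuits standard by Lemma 4.1. Their systems have congruent iterated extensions, by Lemma 3.1. Realize these by small moves using Proposition 9.2, and apply Proposition 9.1.

In particular, a piece with one terminal is related to a dangling resistor, so it can be deleted. To delete a component with no terminals, treat one node as a terminal, delete its loops and pieces, and remove that node by a move of valence zero. ∎

*Proof of Theorem 1.1.* For internally connected circuits, the preceding proof applies with passive moves in its first step. In general, use this to delete all pieces with fewer than two terminals. Delete loops, subdivide edges between terminals, and make each piece standard.

Then $\Gamma$ is a union of standard circuits on subsets $X_j\subseteq X$. Two terminals lie in a common $X_j$ exactly when their label in the power functional is nonzero. So these pairs are the same for $\Gamma$ and $\Gamma'$.

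Let $K$ consist of one sufficiently small conductance on each such pair. Write $K=\sum K_j$, with $K_j$ a complete resistive mesh on $X_j$. Shedding these meshes, and doing likewise for $\Gamma'$, gives
$$\Gamma\approx K\cup\Theta,\qquad\Gamma'\approx K\cup\Theta'.$$
Here $\Theta$ is a union of standard circuits $\Theta_j$ with power functionals $Q_j$, and $\Theta'$ has the same total power functional $Q=\sum Q_j$.

Let $\eta$ be the reciprocal of a large integer. Since $Q_j$ has labels in $H$, the mesh $K_j+\eta Q_j$ is strictly passive. For $a\ge\eta$, the circuits
$$K_j\cup a\Theta_j\qquad\text{and}\qquad(K_j+\eta Q_j)\cup(a-\eta)\Theta_j$$
have the same power functional. Each is internally connected or is a complete mesh on $X_j$. A complete mesh becomes internally connected if we shed a small uniform resistive mesh and turn it into a star. So these two circuits are related by passive moves.

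Do this for every $j$, and then do the reverse for $\Theta'$. We obtain
$$K\cup a\Theta\cup a'\Theta'\ \approx\ (K+\eta Q)\cup(a-\eta)\Theta\cup a'\Theta'\ \approx\ K\cup(a-\eta)\Theta\cup(a'+\eta)\Theta'.$$
After $1/\eta$ steps, $\Gamma\approx\Gamma'$. ∎

### 10.2 Ideal components

*Proof of Theorem 1.3.* (i) Substitution of $\sigma$ is injective on rational functions, and attaching a buffer is injective on power functionals by (1). So $\Gamma,\Gamma'$ have the same behavior exactly when $\Gamma_\delta,\Gamma'_\delta$ do. The latter have labels in $\mathcal P_1$, and are internally connected once components without terminals are deleted. Apply Theorem 1.2.

(ii) Take $n>k$. Let $\Gamma$ be a star on $n$ terminals, with one edge labelled $(n-1)s$ and the others labelled $1/s$. The matrix of its power functional has a pole at $s=i$. The residue is a positive multiple of $vv^{\mathsf T}$, where $v=(n-1,-1,\dots,-1)$.

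Consider any circuit with positive real labels and this behavior. Each piece, and each edge between terminals, contributes a positive real matrix, whose residue at $i$ is positive semidefinite. These residues sum to a matrix of rank one, so each is a multiple of $vv^{\mathsf T}$. Call a piece **resonant** if its residue is nonzero. Since $v$ has no zero entry, a resonant piece meets all $n$ terminals, and edges between terminals have residue zero. We show that the number of resonant pieces is invariant.

A star–mesh move affects one piece, which remains a single piece or disappears, and some edges between terminals. The total residue is fixed, so the residue of that piece is unchanged. If the piece disappears, its residue was zero.

Next replace a subcircuit $M$ with boundary set $B$, where $|B|\le k$. Pieces lying wholly inside $M$ are not resonant. The power functional of $M$ determines which nodes of $B$ are joined by paths avoiding the rest of $B$. So the other pieces correspond bijectively before and after the replacement.

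For such a piece $W$, let $M_W$ be the part of $M$ lying in $W$. In the power functional of $M$, the labels at interior nodes of $W$ come only from $M_W$. Thus the power functional of $M_W$, and hence that of $W$, changes by a form on $B\cap X$ alone. The change in residue is a multiple of $vv^{\mathsf T}$ supported on fewer than $n$ terminals, so it is zero.

Now $\Gamma$ has one resonant piece. Two copies of $\frac12\Gamma$ in parallel have the same behavior, and have two. ∎

### 10.3 Sharpness

**Proposition 10.1.** *Theorem 1.2 becomes false if (i) only labels in $\mathcal P_1$ are allowed in the moves; or (ii) internal connectedness is dropped, even if all moves with labels in some fixed $\mathcal P_d$ are allowed; or (iii) the valence of the resistive moves is also bounded.*

*Proof.* (i) Ignoring components without terminals, a star–mesh move divides the determinant of the interior block by $y=\sum y_i$. With labels in $\mathcal P_1$, all zeros and poles of $y$ are real. This is clear for valence one. For larger valence it holds because $y_1y_2/y$ is a difference of functions with only real poles. So the nonreal zeros of the determinant are invariant. They distinguish a dangling resistor from the second example in Lemma 8.1.

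(ii) Under moves with labels in $\mathcal P_d$, the power functional of a piece changes only by labels of edges between terminals. So the number of pieces having a pole of order greater than $d$ is invariant. For small $\epsilon>0$, Lemma 4.1 gives a standard two-terminal circuit $\Gamma$ with admittance $1+\epsilon(s+1)^{-d-1}$. Compare it with two parallel copies of $\frac12\Gamma$.

(iii) The center of a resistive star separates its $n$ terminals from one another. This property survives every move except elimination of the center, which has valence at least $n$. It fails for half the star in parallel with half its equivalent mesh. ∎
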